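# Interference of Singularities and Reconnection Threshold of the Harper Map

Claude

*Autonomous unpublished manuscript*

### — A Rigorous Analysis beyond All Orders —

**Abstract.** The separatrix of the nearly integrable Harper map has two singularities at the same distance from the real time axis. Ajisaka and Tasaki approximated the stable/unstable manifolds by formally adding their contributions. We prove a splitting formula which includes the interference of the two singularities and is uniform up to the reconnection value $k=1$. The Stokes multiplier is shown to be positive without numerical input. The interference creates exponentially thin windows, bounded by cubic tangencies, in which there are four primary heteroclinic orbits instead of two. As $k\to1$ the windows overlap and the additive approximation fails. The reconnection occurs at $1-k\sim2\Lambda\sigma^{-1}e^{-\pi^2/\sigma}$, where $\sigma$ is the time step and $\Lambda$ the Stokes multiplier.

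Mathematics Subject Classification: 34C37, 37C29, 37J40, 40G10

## 1. Introduction

Separatrices of a Hamiltonian system can exchange their end points when a parameter is varied. In an area-preserving map the separatrices are split, and this reconnection proceeds through a heteroclinic tangle. The Harper map is a convenient model because its continuous limit is solvable.

Near an integrable limit the splitting is exponentially small. Lazutkin [3] related it to an inner equation at a complex singularity of the separatrix, and Hakim and Mallick [4] treated that equation by Borel summation. Rigorous results followed for the standard map [5], saddle-centre bifurcations [6], perturbed McMillan maps [7] and, recently, generalized standard maps [8]. Gelfreich and Simó [9] studied oscillating prefactors numerically. Guardia, Martín and Seara [10] found a cubic tangency in the restricted three-body problem, near a mass ratio where the first harmonic of the splitting vanishes. To our knowledge, these works cover neither the Harper map, in which both shears are nonlinear, nor a reconnection limit.

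For the Harper map, Jäger, Koropecki and Tal [11] proved that the parameters with two-dimensional diffusion form a cusp around $k=1$. The manifolds themselves were constructed formally by Ajisaka and Tasaki [1,2], with a numerically determined Stokes multiplier. The interference of the singularities was left open in [1] and regarded as negligible in [2].

We treat it by the following procedure.

1. Construct exact time–energy coordinates between the two singularities.
2. Compare the unstable manifold with a line of constant energy near the first singularity.
3. Determine the Stokes multiplier from the Borel transform of the inner solution.
4. Obtain the effect of the second singularity exactly from reversibility.

Time–energy coordinates and the Fourier argument go back to [3,12], and the positivity argument in step 3 follows an idea of [13,14]. The outcome resembles one step of Chirikov's separatrix map [15].

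We consider, on the plane,
$$\bar v=v-\sigma\sin u,\qquad \bar u=u+k\sigma\sin\bar v ,\tag{1}$$
with the saddles $P=(\pi,0)$, $P'=(-\pi,0)$ and $Q=(0,\pi)$ in the $(v,u)$-plane. A heteroclinic orbit from $P$ to $P'$ or $Q$ is called *primary* if $v$ decreases strictly along it. We fix any $k_0\in(0,1)$ and let $k_0\le k\le1$. The case $k>1$ reduces to $k<1$ by symmetry [1]. All estimates refer to $\sigma\to0$ and are uniform in $k$. Put
$$\epsilon=e^{-\pi^2/(\sigma\sqrt k)},\qquad h=2\,\mathrm{arcsinh}(\sigma\sqrt k/2).$$

The main result (Theorem 1) is that the splitting at phase $\phi$ equals
$$2A\,\sin\frac\Psi2\,\sin\Big(\phi-\frac\Psi2\Big)\big(1+O(\sigma^{-2}\epsilon)\big),\qquad A\sim\frac{4\Lambda\epsilon}{\sigma},\quad \Lambda\ge2\pi^2 .$$
The interference enters through the dependence of $\Psi$ on $\phi$. Theorems 2 and 3 deduce the bifurcations of primary orbits and the reconnection threshold.

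Sec. 2 introduces the solutions to be compared and the inner equation. Sec. 3 determines $\Lambda$, Sec. 4 carries out the matching, and Sec. 5 treats the reconnection. Conclusions are drawn in Sec. 6, and two lemmas are proved in the appendices.

## 2. Outer Solutions and Inner Equation

### 2.1 Continuous Limit

In the variables $v$ and $w=u-\frac{k\sigma}2\sin v$, the map (1) is the composition $F$ of three shears:
$$w\mapsto w+\tfrac{k\sigma}2\sin v,\qquad v\mapsto v-\sigma\sin w,\qquad w\mapsto w+\tfrac{k\sigma}2\sin v .$$
It is an automorphism of $\mathbb C^2$ preserving $\Omega=dv\wedge dw$, and $RFR=F^{-1}$ for $R(v,w)=(-v,w)$. On bounded sets $F=\Phi^\sigma+O(\sigma^3)$, where $\Phi$ is the flow of
$$v'=-\sin w,\qquad w'=k\sin v,\qquad H=\cos w+k\cos v .\tag{2}$$
A function with $x(t+\sigma)=F(x(t))$ is called a solution of the map. Gronwall's inequality gives the following principle.

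**(P)** If a solution of the map is $O(\sigma^2)$-close to a solution of (2), it stays so along horizontal segments of bounded length on which the latter is bounded.

With $\zeta=e^{\sqrt k\,t}$ and $q_*=(1-\sqrt k)/(1+\sqrt k)$, the separatrix on $H=1-k$ is
$$\Gamma(t)=\big(\pi-2\arctan\zeta-2\arctan q_*\zeta,\ \ 2\arctan\zeta-2\arctan q_*\zeta\big).\tag{3}$$
Its nearest singularities are $\pm ib_0$ and $T_*\pm ib_0$, where $b_0=\pi/(2\sqrt k)$ and $T_*=k^{-1/2}\log(1/q_*)>2$. At $k=1$ we have $T_*=\infty$. For $0<\operatorname{Re}t<T_*$, $\Gamma$ has period $2\pi i/\sqrt k$, and its $v$-component is $2\arctan\xi-2\arctan(q_*/\xi)$ with $\xi=1/\zeta$.

Let $\mathcal U$ be a connected complex neighborhood of the segment $\{(E,k):E=1-k,\ k_0\le k\le1\}$. It will be shrunk finitely many times, independently of $\sigma$. We embed $\Gamma$ in a real-analytic family $\gamma(t,E)$ of solutions of (2) with $H=E$. The imaginary period persists, and we denote it by $2\pi i/\nu_0(E)$.

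The singularity persists too. In $X=e^{-iv}$, $Y=e^{iw}$ the level curve is $X(1+Y^2)+kY(1+X^2)=2EXY$. It is smooth at the origin, where the vector field is regular with $Y'=-1/2$. We choose the time origin so that the singularity lies at $ib(E)$, with $b$ real-analytic. Then
$$\gamma(ib+t,E)=\Big(\frac\pi2+i\log\frac{ikt}2,\ \frac\pi2-i\log\frac{it}2\Big)+O(t),\tag{4}$$
and the remainder is holomorphic for $|t|<7/4$ and $(E,k)\in\mathcal U$.

For $k<1$ and real $E$ near $1-k$, we have $R\gamma(t,E)=\gamma(T_0(E)-t,E)$ with $T_0(1-k)=T_*$. To compute $T_0$, put $v=-i\tilde v$ and $w=\pi-i\tilde w$, with real $\tilde v>0$ and $\tilde w$. Then $k\cosh\tilde v-\cosh\tilde w=E$ and $\tilde w'=k\sinh\tilde v$. This solution issues from $X=Y=0$, so it is $\gamma$ on the segment from $ib$ to $ib+T_0$. Hence
$$T_0(E)=\int_{-\infty}^\infty\frac{d\tilde w}{\sqrt{(E+\cosh\tilde w)^2-k^2}} .$$
Differentiating and substituting $r=\tanh(\tilde w/2)$, we find
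$$\begin{aligned}\mathcal D(k):=-2(1-k)T_0'(1-k)&=\frac{1-k}2\int_{-1}^1\frac{(2-k+kr^2)(1-r^2)}{(1-k+kr^2)^{3/2}}\,dr\\&=\frac{1+k-(1-k)^2T_*/2}{2k}.\end{aligned}\tag{5}$$
Thus $\mathcal D$ is positive and extends continuously by $\mathcal D(1)=1$.

### 2.2 Solutions of the Map

The multipliers of $P$ and $Q$ are $e^{\pm h}$. Write $F(P+x)=P+Lx+\sigma N(x)$ with $N=O(|x|^2)$. We seek the unstable manifold as $G(s)=P+\sum_{n\ge1}g_ne^{nhs/\sigma}$. Here $g_1$ is an unstable eigenvector, chosen within $O(\sigma^2)$ of $d\Gamma/d\zeta|_{\zeta=0}$.

For $n\ge2$, $g_n$ equals $\sigma(e^{nh}-L)^{-1}$ applied to the $n$th coefficient of $N(G-P)$. These matrices are uniformly bounded. The system is therefore a contraction in the norm $\sum|g_n|r^n$ for a small fixed $r$, and the Taylor coefficients of $\Gamma$ in $\zeta$ satisfy it up to $O(\sigma^2)$.

Consequently $G$, as a function of $e^{hs/\sigma}$, is $O(\sigma^2)$-close to $\Gamma$, as a function of $\zeta$, on a fixed disc. It is holomorphic in $k$ and extends by iteration to an entire function of $s$. We put $W^u=G(\mathbb R)$.

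Between the singularities we use the following family, constructed in Appendix A.

**Lemma 1.** *For small $\sigma$ there are solutions $M(t,E)$ of the map, entire in $t$, holomorphic in $(E,k)\in\mathcal U$ and real for real arguments, with the following properties.*

*(a) $\Omega(\partial_tM,\partial_EM)=1$, and $M$ has period $2\pi i/\nu$ with $\nu=\nu_0+O(\sigma^2)$. Moreover $M=\gamma+O(\sigma^2)$ for $\frac18\le\operatorname{Re}t\le\frac{15}8$, $|\operatorname{Im}t|\le4\pi/\sqrt{k_0}$.*

*(b) If $G(s)=M(s+\theta(s),\mathcal E(s))$ with $\sigma$-periodic $\theta$ and $\mathcal E$, then $\int_0^\sigma\mathcal E\,(1+\theta')\,ds=\sigma(1-k)$.*

*(c) With $\xi=e^{-\nu t}$,*
$$M=m_0+\sum_{n\ge1}\big(m_n\xi^n+Rm_n\,(q/\xi)^n\big),\qquad Rm_0=m_0,\tag{6}$$
*where $q=(E+1-k)\hat q$ and $\hat q>0$ for real parameters. If $E=k-1$, then $m_0=Q$.*

*(d) For real $E>k-1$, $RM(t,E)=M(T(E)-t,E)$ with $T=-\nu^{-1}\log q$. Furthermore,*
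$$\frac{T(1-k)}\sigma=\frac1h\log\frac1{q_*}+O(\sigma)\quad(k<1),\qquad T'(E)=-\frac{\mathcal D(k)+o(1)}{E+1-k},\tag{7}$$
*the second formula holding when $E-(1-k)=o(1)$.*

### 2.3 Neighborhood of the Singularity

Put $t=ib(E)+\sigma z$, and regard solutions as functions of $z$ in the square $|\operatorname{Re}z|,|\operatorname{Im}z|\le6/(5\sigma)$. For a large constant $\rho$, let
$$S^-=\{\operatorname{Re}z<|\operatorname{Im}z|-\rho\},\qquad S^+=-S^- .$$
Within distance 1 of $\gamma(z)$, for $|z|\ge\rho/2$,
$$F-\Phi^\sigma,\ DF-D\Phi^\sigma=O(|z|^{-3}),\qquad DF-\mathrm{id},\ D^2F,\ D^2\Phi^\sigma=O(|z|^{-1}).\tag{8}$$
Indeed, within distance 2 we have $|\sin v|+|\sin w|\le C/|\sigma z|$. Both maps are therefore holomorphic in the step, with bounded displacement, up to step size $c|\sigma z|$. They agree to second order in the step, so (8) follows from the Schwarz lemma and Cauchy's estimates.

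By (4), the variational equation of (2) has solutions $\partial_t\gamma=O(|\sigma z|^{-1})$ and $\partial_E\gamma|_z=O(|\sigma z|)$, with Wronskian 1. Hence, if $z_j=z_0+j$ and $d_{j+1}=D\Phi^\sigma(\gamma(z_j))d_j+r_j$, then
$$|d_n|\le C\sum_{j=0}^n\Big(\Big|\frac{z_n}{z_j}\Big|+\Big|\frac{z_j}{z_n}\Big|\Big)|r_{j-1}|,\qquad r_{-1}:=d_0 .\tag{9}$$

**Lemma 2.** *A solution of the map which is $O(\sigma^2)$-close to $\gamma$ within distance 1 of the left edge of the square equals $\gamma+O(|z|^{-2})$ on the part of $S^-$ in the square. The same holds for the right edge and $S^+$.*

*Proof.* Let $d_j$ be the deviation from $\gamma$, with $z_0$ at the left edge. By (8), $|r_j|\le C(|z_j|^{-3}+|z_j|^{-1}|d_j|^2)$. For $z_n\in S^-$ and $j<n$, we have $|z_n|\le\sqrt2|z_j|$ and $\sum_{j<n}|z_j|^{-m}\le C|z_n|^{1-m}$ for $m\ge2$.

If $|d_j|\le B|z_j|^{-2}$ for $j<n$, then (9) gives $|d_n|\le C_0|z_n|^{-2}+C_0B^2|z_n|^{-4}$. The induction closes with $B=2C_0$ when $\rho$ is large. For $S^+$ use $F^{-1}$, which is $F$ with step $-\sigma$. ∎

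The lemma applies to $G$ on $S^-$ if $E=1-k+O(\sigma^2)$. It applies to $M$ on $S^+$, also for complex $E$.

We will also use (9) for the difference $d_j$ of two orbits, one of which is $O(|z|^{-2})$-close to $\gamma$. As long as $|d_j|\le1$, (8) gives
$$|r_j|\le C\big(|z_j|^{-3}+|z_j|^{-1}|d_j|\big)|d_j| .\tag{10}$$

### 2.4 Inner Equation

Put $v=\frac\pi2+i\log\frac{k\sigma}2+i\alpha$ and $w=\frac\pi2-i\log\frac\sigma2-i\beta$. Then $\Omega=d\alpha\wedge d\beta$, and the shears become
$$\beta\mapsto\beta+\tfrac i2\big(e^{-\alpha}+\tfrac{k^2\sigma^2}4e^{\alpha}\big),\qquad \alpha\mapsto\alpha+i\big(e^{-\beta}+\tfrac{\sigma^2}4e^{\beta}\big).$$
At $\sigma=0$ they define the inner map, which is independent of $k$. By Lemma 2 and Montel's theorem, $G$ and $M$ have limits along subsequences. These are solutions of the inner map on $S^-$ and $S^+$, of the form $(1,1)\log(iz)+O(z^{-2})$.

Such solutions are unique. The estimates (8)–(10) hold for the inner map, with variational solutions $(1,1)/z$ and $(1,-1)z$. For the difference of two solutions on $S^-$ they give
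$$|z_nd_n|\le C|z_0d_0|+C\sum_{j<n}|z_j|^{-3}|z_jd_j| .$$
Thus $|z_nd_n|\le C'|z_0d_0|$, and the right side tends to zero as $\operatorname{Re}z_0\to-\infty$. The case of $S^+$ is the same. Therefore $G$ and $M$ converge locally uniformly in $z$, and uniformly in $k$, to solutions $(\alpha^\mp,\beta^\mp)$.

Set $\tilde\beta(z+\frac12)=\beta(z)+\frac i2e^{-\alpha(z)}$. The inner map becomes $\alpha(z+\frac12)-\alpha(z-\frac12)=ie^{-\tilde\beta(z)}$, together with the same equation with $\alpha$ and $\tilde\beta$ interchanged. Both functions are $\log(iz)+O(z^{-2})$, so uniqueness gives $\tilde\beta=\alpha$. We arrive at the scalar inner equation
$$\alpha(z+\tfrac12)-\alpha(z-\tfrac12)=ie^{-\alpha(z)} .\tag{11}$$
The resulting equation for $\psi^\pm=\alpha^\pm-\log(iz)$ is invariant under $z\mapsto-z$. Hence $\psi^+(z)=\psi^-(-z)$.

## 3. Borel Transformation and Stokes Multiplier

### 3.1 Difference of the Two Solutions

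For $\operatorname{Re}s$ near 1 and $|\operatorname{Im}s|\le b_0-\frac18$, (P) shows that $G(s)=M(s,1-k)+O(\sigma^2)$. Local inversion of $M$ gives
$$G(s)=M\big(s+\theta(s),\mathcal E(s)\big),\qquad \theta,\ \mathcal E-(1-k)=O(\sigma^2).\tag{12}$$
By local uniqueness, $\theta$ and $\mathcal E$ are $\sigma$-periodic, so (12) holds in the whole horizontal strip. We shift the parameter of $G$ by $O(\sigma^2)$ so that $\theta$ has mean zero. Let $\bar E$ be the mean of $\mathcal E$. The decay of Fourier coefficients gives
$$|\theta|+|\mathcal E-\bar E|\le C\exp\Big\{-\frac{2\pi}\sigma\Big(b_0-\frac18-|\operatorname{Im}s|\Big)\Big\}.\tag{13}$$
From now on
$$s=ib(\bar E)+\sigma z,\qquad y=-\operatorname{Im}z,\qquad \Delta(z)=G(s)-M(s,\bar E).$$

**Lemma 3.** *On $\mathcal V=\{|\operatorname{Re}z|\le y/2,\ 4\rho\le y\le1/\sigma\}$, we have $|\Delta|\le Ce^{-5\pi y/3}$.*

*Proof.* By Lemma 2 and (8), $|\Delta(z\pm1)|\le(1+C/y)|\Delta(z)|$. Hence $|\Delta(z)|\le C_1|\Delta(z')|$, where $z'$ is an integer translate of $z$ with $|\operatorname{Re}z'|\le\frac12$. On the slanted sides of $\mathcal V$, $|z|\ge1.1\,|z'|$.

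Choose $m$ with $1.1^m>C_1$. The function $|\Delta|\,|z|^{-m}e^{7\pi y/4}$ is subharmonic, and it cannot have a positive maximum on the slanted sides. It is bounded at $y=4\rho$ by Lemma 2. It is bounded at $y=1/\sigma$ by (13), since the derivatives of $M$ are bounded there. So $|\Delta|\le C|z|^me^{-7\pi y/4}$. ∎

Let $K$ be a solution of $K(z+1)=DF(M)K(z)$ that is uniformly bounded on $\mathcal V$, and put $W_K=\Omega(K,\Delta)$. Since $F$ preserves $\Omega$,
$$W_K(z+1)-W_K(z)=O(|\Delta|^2)=O(e^{-10\pi y/3}).$$
By Cauchy's theorem, $I_K(y)=\int_{-iy}^{1-iy}W_K\,e^{2\pi iz}dz$ satisfies
$$|I_K(y)-I_K(y')|\le Ce^{-4\pi y/3},\qquad 4\rho\le y\le y'\le1/\sigma .\tag{14}$$

### 3.2 Difference of the Inner Solutions

Take $K=\partial_zM$, which is bounded by Lemma 2, and let $\sigma\to0$. The above bounds pass to the limit. Call the limit Wronskian $W_0$. We need the following lemma, proved in Appendix B.

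**Lemma 4.** *Let $f$ be holomorphic for $|\operatorname{Re}z|<3$ and large $y$, and let $f\to0$ as $y\to\infty$. Suppose $f(z+1)-f(z)=O(y^me^{-cy})$. Then the following hold for $|\operatorname{Re}z|\le2$.*

- *If $0<c<2\pi$, then $f=O(y^me^{-cy})$.*
- *If $2\pi<c<4\pi$, then $f=f_*e^{-2\pi iz}+O(y^me^{-cy})$, where $f_*=\lim_{y\to\infty}\int_{-iy}^{1-iy}fe^{2\pi iz}dz$.*

It shows that there is a constant $\Lambda$, the Stokes multiplier, such that
$$W_0=-2\Lambda e^{-2\pi iz}+O(e^{-10\pi y/3}).\tag{15}$$
Put $\delta=\alpha^--\alpha^+$ and $g=d\alpha^+/dz=z^{-1}+O(z^{-3})$. The first shear preserves $\Omega$ and takes $(\alpha,\beta)$ to $(\alpha(z),\alpha(z+\frac12))$. Thus
$$W_0=g(z)\delta(z+\tfrac12)-g(z+\tfrac12)\delta(z)+O(e^{-10\pi y/3}).$$
Dividing by $g(z)g(z+\frac12)$, we see that $\chi=\delta/g-\Lambda z^2e^{-2\pi iz}$ satisfies $\chi(z+\frac12)-\chi(z)=O(ye^{-2\pi y})$. Lemma 4, applied to $\chi(z/2)$, gives $\chi=O(ye^{-2\pi y})$. Therefore
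$$\delta(z)=\big(\Lambda z+O(1)\big)e^{-2\pi iz}.\tag{16}$$

### 3.3 Positivity of $\Lambda$

Put $Z=iz$, and let $\psi=\psi^\pm$ for $\pm\operatorname{Re}z>0$. Outside a disc, $\psi$ is even, vanishes at infinity, and jumps only across the real $Z$-axis. By Cauchy's formula and (16), it has an asymptotic expansion $\psi\sim-\sum_{n\ge1}c_nZ^{-2n}$ in sectors around the real $z$-axis. As $n\to\infty$,
$$c_n=\frac i\pi\int_{4\rho}^\infty\delta(-iy)\,y^{2n-1}dy+O(C^n)=\frac{\Lambda+o(1)}\pi\,\frac{(2n)!}{(2\pi)^{2n+1}} .\tag{17}$$

The series $\alpha=\log Z+\psi$ solves (11) formally, that is, $2\sin(\partial_Z/2)\alpha=e^{-\alpha}$. Apply the Borel transformation $n!\,Z^{-n-1}\mapsto p^n$. Denote the transforms of $\partial_Z\alpha$ and $e^{-\alpha}$ by
$$\hat f=\sum f_n(p/2\pi)^{2n},\qquad \hat a=\sum a_n(p/2\pi)^{2n}.$$
Then $a_0=f_0=1$ and $f_n=(2\pi)^{2n}c_n/(2n-1)!$. The formal equation and the identity $-\partial_Ze^{-\alpha}=e^{-\alpha}\partial_Z\alpha$ become
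$$\hat f=\frac{p/2}{\sin(p/2)}\,\hat a,\qquad p\,\hat a=\hat f*\hat a .$$
Here $(p/2)/\sin(p/2)=\sum\omega_n(p/2\pi)^{2n}$, with $\omega_0=1$ and
$$\omega_n=2\sum_{j\ge1}(-1)^{j+1}j^{-2n}\ge2-2\cdot4^{-n}\qquad(n\ge1).$$
Comparing coefficients gives, for $n\ge1$,
$$(2n-1)a_n=\sum_{j=0}^{n-1}\omega_{n-j}a_j+\sum_{j=1}^{n-1}\binom{2n}{2j}^{-1}f_ja_{n-j},\qquad f_n=\sum_{j=0}^n\omega_{n-j}a_j .$$
Since $\omega_1+\dots+\omega_n\ge2n-\frac23$, induction yields $a_n\ge1$ and $f_n\ge2n$. Together with (17), this proves
$$\Lambda=\pi^2\lim_{n\to\infty}\frac{f_n}n\ \ge\ 2\pi^2 .\tag{18}$$

## 4. Matching of the Solutions

### 4.1 First Harmonic

Let $E_n$ and $\theta_n$ be the coefficients of $e^{-2\pi ins/\sigma}$ in $\mathcal E$ and $\theta$. Note that
$$e^{-2\pi is/\sigma}=\epsilon^{-1}(1+O(\sigma))\,e^{-2\pi iz},$$
where the factor $1+O(\sigma)$ does not depend on $z$. At $y=1/\sigma$, (12) and (13) give
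$$\Delta=\theta\,\partial_tM+(\mathcal E-\bar E)\,\partial_EM+O(e^{-7\pi/(2\sigma)}).$$

For $K=\partial_zM$, we thus have $W_K=\sigma(\mathcal E-\bar E)$ there, up to the same error. Hence $I_K(1/\sigma)=\sigma\epsilon^{-1}E_1(1+O(\sigma))+o(1)$. In (14) take $y'=1/\sigma$, let $\sigma\to0$, and then let $y\to\infty$. By (15), $I_K(1/\sigma)\to-2\Lambda$.

Next take $K=\partial_EM+ib'\partial_tM$, the derivative in $E$ at fixed $z$. It is bounded by Lemma 2, (4) and Cauchy's estimate in $E$. Now $W_K=ib'(\mathcal E-\bar E)-\theta$ at $y=1/\sigma$, up to the same error, and (14) gives $I_K(1/\sigma)=O(1)$. We conclude that
$$E_1=-\frac{2\Lambda\epsilon}\sigma\,(1+o(1)),\qquad \theta_1=ib'(\bar E)E_1+O(\epsilon).\tag{19}$$

### 4.2 Higher Harmonics

The interference is of second order in $\epsilon$, so the higher harmonics need a better bound than (13). Let $y_*=\frac5{8\pi}\log(1/\sigma)$. If $|\operatorname{Re}z_0|\le\frac12$ and $y_*\le-\operatorname{Im}z_0\le1/\sigma$, Lemma 3 gives $\Delta(z_0)=O(\sigma^{25/24})$.

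Iterate to the right until $\operatorname{Re}s$ is near 1, which takes at most $2/\sigma$ steps. By (9) and (10), the numbers $e_j=|\Delta(z_j)/z_j|$ satisfy
$$e_n\le Ce_0+C\sum_{j<n}\big(|z_j|^{-3}+e_j\big)e_j .$$
Since $e_0=o(\sigma)$, induction and Gronwall's inequality give $e_n\le C'e_0$. So $\Delta=O(\sigma^{1/24})$ near $\operatorname{Re}s=1$, where $M$ is locally invertible with uniform bounds.

Thus $\theta$ and $\mathcal E$ extend to bounded holomorphic periodic functions up to $\operatorname{Im}s=b(\bar E)-\sigma y_*$. By reality they extend to the conjugate strip too. It follows that
$$|E_n|+|\theta_n|\le C\,(C\sigma^{-5/4}\epsilon)^{|n|},\qquad n\ne0 .\tag{20}$$

### 4.3 Contribution from the Second Singularity

Write $E_1=-\frac12A_0e^{ix_0}$ with $A_0>0$ and $x_0=o(1)$. Put $x=2\pi s/\sigma-x_0$. By (19) and (20), in any fixed strip around the real $x$-axis, the coordinates $(t,E)$ of $G(s)$ are
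$$E=\bar E-A_0\big(\cos x+O(\sigma^{-3/2}\epsilon)\big),\qquad \frac{2\pi t}\sigma=x+x_0+B\sin x+O(\sigma^{-3/2}\epsilon).$$
Here $B=-2\pi b'A_0/\sigma=O(\sigma^{-2}\epsilon)$.

Thus $E$ has exactly two critical points per period, both real and nondegenerate. Let $E_-<E_+$ be the critical values, and put $A=(E_+-E_-)/2$. The equation
$$E=\tfrac12(E_++E_-)-A\cos\Theta$$
defines a real-analytic angle $\Theta=x+O(\sigma^{-3/2}\epsilon)$. Indeed, the branch points of the inverse cosine are cancelled by the double zeros of $E-E_\pm$. The estimate is clear away from these zeros and extends to them by the maximum principle.

Split $2\pi t/\sigma$ into its odd and even parts in $\Theta$. The odd part is $\Theta+O(\sigma^{-2}\epsilon)$, and we call it $\phi$. The even part is periodic and equals $x_0+O(\sigma^{-3/2}\epsilon)$, because the larger term $B\sin\Theta$ is odd. It is therefore a holomorphic function of $\cos\Theta$, which we write as $\mu(E)$. Cauchy's estimate gives
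$$\mu=o(1),\qquad \mu'=O(\sigma^{-3/2}\epsilon/A)=O(\sigma^{-1/2}).$$

Define
$$\mathcal M(\phi,E)=M\Big(\frac\sigma{2\pi}\big(\phi+\mu(E)\big),E\Big),\qquad \Psi(E)=\frac{2\pi}\sigma T(E)-2\mu(E).$$
In these coordinates $W^u$ is an exactly even graph $E=U(\phi)$. Its mean is $1-k$, by Lemma 1(b) and $\oint E\,d\mu(E)=0$. By Lemma 1(d), $R$ acts as $\phi\mapsto\Psi(E)-\phi$. By (7), $\mu'$ is negligible against $T'/\sigma$.

The stable manifold of $P'$ contains $RW^u$, and hence the regular curve $E-U(\Psi(E)-\phi)=0$. On $W^u$ the left side is the splitting function
$$\Sigma(\phi)=U(\phi)-U\big(\phi-\Psi(U(\phi))\big).$$
It factorizes, because $U$ is a function of $\cos\phi$. We have proved the following.

**Theorem 1.** *Let $k_0\le k\le1$ and let $\sigma$ be small. There is a real-analytic map $\mathcal M$, defined near $\mathbb R\times\mathcal I$ with $\mathcal I=[E_-,E_+]$, such that*
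$$F\mathcal M(\phi,E)=\mathcal M(\phi+2\pi,E),\qquad \mathcal M^*\Omega=\frac\sigma{2\pi}\,d\phi\wedge dE,$$
*and the following hold.*

*(i) $W^u$ is the image of a graph $E=U(\phi)$. The function $U$ has range $\mathcal I$ and mean $1-k$. It is analytic in $\cos\phi$, with*
$$\frac{dU}{d\cos\phi}=-A\big(1+O(\sigma^{-2}\epsilon)\big),\qquad A=\big(4\Lambda+o(1)\big)\frac\epsilon\sigma ,$$
*where $\Lambda$ is given by (18).*

*(ii) If $k-1\in\mathcal I$, the line $E=k-1$ is mapped into the stable manifold of $Q$.*

*(iii) For $E>k-1$, $R\mathcal M(\phi,E)=\mathcal M(\Psi(E)-\phi,E)$, with*
$$\Psi'(E)=-\frac{2\pi}\sigma\,\frac{\mathcal D(k)+o(1)}{E+1-k}.\tag{21}$$
*For $k<1$,*
$$\Psi_0:=\Psi(1-k)=\frac{2\pi}h\log\frac{1+\sqrt k}{1-\sqrt k}+o(1).$$

*(iv) Wherever $U(\phi)>k-1$, the splitting between $W^u$ and the stable manifold of $P'$ is*
$$\Sigma(\phi)=2A\,\sin\frac\Psi2\,\sin\Big(\phi-\frac\Psi2\Big)\big(1+O(\sigma^{-2}\epsilon)\big),\qquad \Psi=\Psi(U(\phi)),\tag{22}$$
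*and the last factor is analytic.*

### 4.4 Comparison with the Formal Solution

The strength of the interference is measured by
$$\kappa=\frac{4\pi\Lambda\,\mathcal D(k)\,\epsilon}{\sigma^2(1-k)} .$$
If $\kappa$ is bounded, then $A/(1-k)=O(\sigma)$, and Theorem 1 gives
$$\Psi(U(\phi))=\Psi_0+\kappa\big(\cos\phi+o(1)\big),\qquad \frac d{d\phi}\Psi(U(\phi))=-\kappa(1+o(1))\sin\phi .\tag{23}$$
Hence
$$\Sigma/A=\cos(\phi-\Psi_0-\kappa\cos\phi)-\cos\phi+o(1).$$

Setting $\kappa=0$ gives the sum of two independent contributions, as in [1]. The constants agree. The constant $A_1$ of [1] is $\Lambda/(4\pi^3)$, and the constant $\alpha$ of [1] is $-\mathcal D/(4(1-k))$. The numerical value $A_1=0.27893$ reported there corresponds to $\Lambda\approx34.6$. It is not used in any proof here.

For bounded $\kappa$, the additive formula has error $o(A)$ precisely when $\kappa\to0$, that is, when $1-k\gg\sigma^{-2}\epsilon$. The parameters $\sigma=0.35$, $k=1-10^{-9}$, used in [1] to illustrate the reconnection, give $\kappa\approx2$.

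## 5. Reconnection of the Manifolds

### 5.1 Primary Orbits

Orbits on $W^u$ are labelled by $\phi$ modulo $2\pi$. The other unstable branch of $P$ starts with $v>\pi$ and carries no primary orbit.

**Lemma 5.** *The orbit $\phi$ is a primary orbit to $Q$ if and only if $U(\phi)=k-1$. It is a primary orbit to $P'$ if and only if $U(\phi)>k-1$ and $\Sigma(\phi)=0$.*

*Proof.* By Sec. 2.2, (P) and (3), $v$ decreases strictly along $G(s)$ for $s\le3/2$. By (6), the orbit also satisfies $v=V(\xi)-V(q/\xi)$, where $V$ is the $v$-component of $\sum_{n\ge1}m_n\xi^n$. Lemma 1(a) gives $V=2\arctan\xi+o(1)$ on $|\xi|\le e^{-\sqrt k/4}$. So $V'>0$ for real $|\xi|\le e^{-\nu/2}$. There are three cases.

- If $E<k-1$, then $q$ is negative and exponentially small. Hence $v$ falls to $o(1)$ and rises again, and the orbit is not primary.
- If $E=k-1$, then $v$ decreases to 0 and the orbit tends to $Q$.
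- If $E>k-1$, then $v$ decreases for $\frac12\le t\le T-\frac12$ and becomes negative.

In the last case, $\Sigma=0$ implies that the reversed orbit lies on $W^u$. The remaining part of the orbit is then monotone and tends to $P'$.

Conversely, suppose the orbit is a primary orbit to $P'$. Its reversal is primary too, so it has two representations,
$$\mathcal M(\phi'+2\pi n,U(\phi'))\quad\text{and}\quad\mathcal M(\Psi-\phi+2\pi n,U(\phi)).$$
It passes the value of $v$ at $\Gamma(1)$ only once. In both representations this happens at $t=1+o(1)$, where $M$ is injective. So the two coincide, and $\Sigma(\phi)=0$. ∎

The order of a zero of $\Sigma$ is the intersection multiplicity of the two manifolds. Zeros of the factor $\sin(\phi-\Psi/2)$ in (22) are the $R$-symmetric orbits.

Since $\Psi'<0$, each multiple of $2\pi$ taken by $\Psi$ in the interior of $\mathcal I$ gives two simple zeros $\pm\phi_1$ of $\sin(\Psi/2)$, with $0<\phi_1<\pi$. The other factor does not vanish there. These are all the non-symmetric primary orbits, and they are transversal.

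### 5.2 Windows with Four Orbits

Suppose $\kappa\le\kappa_0<2$. By (23), $\phi-\Psi/2$ has positive derivative, so its sine has exactly two zeros per period, both simple. The interval $\Psi(\mathcal I)$ is shorter than $2\pi$.

If an end point of $\Psi(\mathcal I)$ is a multiple of $2\pi$, then $\sin(\Psi/2)$ has a double zero at $\phi=0$ or $\pi$. The other factor vanishes there too, so $\Sigma$ has a triple zero.

If $\kappa\to0$, the stable curve is a graph over $\phi$, at distance $|\Sigma|(1+O(\kappa))$ from the graph of $U$. The lobe area is then found by integrating (22). Finally, for fixed $k<1$, the end points of $\Psi(\mathcal I)$ depend continuously on $\sigma>0$ and tend to infinity as $\sigma\to0$. We obtain the following.

**Theorem 2.** *Fix $\kappa_0<2$. For small $\sigma$ and $\kappa\le\kappa_0$, the interval $\Psi(\mathcal I)$ has end points $\Psi_0\pm\kappa(1+o(1))$. The primary orbits from $P$ to $P'$ are as follows.*

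*(a) If $\Psi(\mathcal I)$ contains no multiple of $2\pi$, there are exactly two, both transversal.*

*(b) If it contains one in its interior, there are exactly four, all transversal.*

*(c) If it has one as an end point, there are exactly two. One is transversal and the other is a cubic tangency.*

*For every fixed $k\in[k_0,1)$, all three cases occur for arbitrarily small $\sigma$. If $\kappa\to0$, the lobe area in case (a) is*
$$\frac{8\Lambda}\pi\,\epsilon\,\Big(\Big|\sin\Big(\frac\pi h\log\frac{1+\sqrt k}{1-\sqrt k}\Big)\Big|+o(1)\Big).$$
*If $\kappa\to0$ and $\Psi_0\in2\pi\mathbb Z$, then $\Sigma=\frac12A\kappa\,(\sin2\phi+o(1))$.*

So the interference matters even for fixed $k$. Where the two leading contributions cancel, it produces the entire leading splitting, of order $\sigma^{-3}\epsilon^2$.

### 5.3 Reconnection Threshold

By Lemma 5, $W^u$ has a primary connection to $Q$ exactly when $E_-\le k-1$. We show that this defines a single threshold.

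The representation (12) is holomorphic in $k$ on a fixed complex neighborhood of $[k_0,1]$, with $s$ in a fixed strip. The Fourier argument and Lemma 1(b) give $\mathcal E(s)=1-k+O(e^{-c/\sigma})$ there, for real $s$. By Cauchy's estimate, $\partial_k\mathcal E=-1+o(1)$.

Hence $E_--(k-1)$ decreases strictly in $k$. It is positive at $k_0$ and negative at 1, so it has a unique zero $k_c$. At this zero $2(1-k_c)=A(1+o(1))$. In particular $1-k_c$ is exponentially small, so $\epsilon\sim e^{-\pi^2/\sigma}$ there.

For $k<k_c$, integration of (21) shows that $\Psi(\mathcal I)$ has length
$$\frac{2\pi}\sigma\big(\mathcal D+o(1)\big)\log\frac{E_++1-k}{E_-+1-k}\ \ge\ 2\kappa\,(1+o(1)),$$
where we used $E_\pm=1-k\pm A(1+o(1))$. For $k\ge k_c$, $\Psi(E)\to\infty$ as $E\downarrow k-1$. Combining this with Sec. 5.1 and the form of $U$, we obtain the following.

**Theorem 3.** *For small $\sigma$ there is a threshold $k_c(\sigma)$, with*
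$$1-k_c=\big(2\Lambda+o(1)\big)\,\sigma^{-1}e^{-\pi^2/\sigma},$$
*such that the following hold.*

*(a) There is no primary orbit from $P$ to $Q$ for $k_0\le k<k_c$. For $k=k_c$ there is exactly one, a quadratic tangency. For $k_c<k\le1$ there are exactly two, both transversal.*

*(b) For any fixed $\kappa_1>\pi$, non-symmetric primary orbits from $P$ to $P'$ exist whenever $\kappa\ge\kappa_1$. They are all transversal.*

*(c) If $1-k=\lambda(1-k_c)$ with fixed $\lambda>1$, their number is*
$$\frac{2+o(1)}\sigma\,\log\frac{\lambda+1}{\lambda-1}.$$
*It is finite for $k<k_c$ and infinite for $k_c\le k\le1$.*

## 6. Conclusions

We have proved a splitting formula for the Harper map that is uniform through the reconnection and includes the interference of the two singularities. The first singularity makes the energy oscillate. This changes the flight time to the second singularity, and hence the phase of its contribution.

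The reconnection proceeds in three stages. For $1-k\gg\sigma^{-2}\epsilon$, the additive approximation of [1] is correct to leading order, except near its zeros, where windows with four orbits open. At $1-k\sim4\Lambda\sigma^{-2}e^{-\pi^2/\sigma}$ the windows overlap. At $1-k\sim2\Lambda\sigma^{-1}e^{-\pi^2/\sigma}$ the primary connection to $Q$ appears, and the number of primary orbits to $P'$ becomes infinite.

Some questions remain. We have not quantified the $o(1)$ terms or the admissible range of $\sigma$. In particular, the $O(\sigma)$ correction to the Stokes multiplier computed in [1] remains formal. The limit $k\to0$ is not covered. The threshold $k_c$ concerns primary connections and is not claimed to be the threshold for diffusion.

## Appendix A. Proof of Lemma 1

**Invariant annuli.** Use $\varphi=\nu_0t$ modulo $2\pi i$ and $I=\int dE/\nu_0$ as coordinates, through $\gamma$. We work on a thin annulus around $|e^{-\varphi}|=r_0:=\sqrt{q_*(k_0)}$, with $I$ in a small disc. The chart is symplectic. It is injective, because $v-w+\pi=4\arctan e^{-\varphi}$ on $\Gamma$. In it,
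$$F(\varphi,I)=\big(\varphi+\sigma\nu_0(I)+\sigma N_1,\ I+\sigma N_2\big),\qquad N_1,N_2=O(\sigma^2).$$

Consider the Banach algebra of Laurent series in $e^{\varphi}$ that converge absolutely on a thinner closed annulus. Let $\langle\cdot\rangle$ denote the constant term. Let $L_\nu$ remove that term and multiply $e^{n\varphi}$ by $\sigma/(e^{n\sigma\nu}-1)$. For $\operatorname{Re}\nu\ge c>0$, this operator is holomorphic in $\nu$ and has norm at most $c^{-1}+\sigma$.

We seek a curve $\mathcal C(\varphi)=(\varphi+\chi_1,J+\chi_2)$ and a number $\nu$ with
$$\chi_2=L_\nu N_2,\qquad \chi_1=L_\nu\{\nu_0(J+\chi_2)+N_1\},\qquad \nu=\langle\nu_0(J+\chi_2)+N_1\rangle ,$$
where $N_1,N_2$ are evaluated on $\mathcal C$. Substitute the first equation into the other two. The right sides then map a fixed ball around $(0,0,\nu_0(J))$ holomorphically into a concentric ball of radius $O(\sigma^2)$. By Cauchy's estimate this is a contraction.

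The fixed point is holomorphic in $(J,k)$, continuous in $\sigma>0$, and real for real parameters. It satisfies
$$F(\mathcal C(\varphi))=\mathcal C(\varphi+\sigma\nu)+(0,\sigma\langle N_2\rangle).$$
The map $F$ preserves $\oint w\,dv$, and hence $\oint I\,d\varphi$. So $\langle N_2\rangle=0$.

Put $M(t,J)=\mathcal C(\nu t)$, and extend it to all $t$ by $F^{\pm1}$. The Jacobian $\Omega(\partial_tM,\partial_JM)$ is entire in $t$, with periods $\sigma$ and $2\pi i/\nu$. It is therefore independent of $t$.

**Energy.** We normalize the energy by the action, as in the flux formula of [16]. We have $F^*(w\,dv)-w\,dv=d\mathcal S$. Here $\mathcal S$ is the sum of $-\frac{k\sigma}2\cos v$, $-\sigma(w\sin w+\cos w)$ and $-\frac{k\sigma}2\cos v$, evaluated along the three shears.

For a path $\ell(s)$, $0\le s\le\sigma$, from a point $x$ to $F(x)$, put $\mathcal J(\ell)=\int_\ell w\,dv-\mathcal S(x)$. For a family of such paths, integration by parts gives
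$$\partial_\lambda\mathcal J=\int_0^\sigma\Omega(\partial_s\ell,\partial_\lambda\ell)\,ds .\tag{24}$$
So $\mathcal J$ is unchanged when the path slides along a solution of the map. At the fixed points $P$ and $Q$ it equals $\sigma H$. Hence $\mathcal J=\sigma(1-k)$ on $G$.

Define $E=\mathcal J/\sigma$ on $M(\cdot,J)$. The function corresponding to $\mathcal S$ for $\Phi^\sigma$ is $\int_0^\sigma(wv'-H)\,dt$. It agrees with $\mathcal S$ at $P$, so it differs from $\mathcal S$ by $O(\sigma^3)$ on bounded sets. Thus $E=H+O(\sigma^2)$ on the annulus, and $E$ can replace $J$ as the parameter.

By (24) the Jacobian is now 1, and (P) completes the proof of (a). For (b), deform $\mathcal E$ linearly to a constant. Then (24) shows that $\mathcal J=\int_0^\sigma\mathcal E(1+\theta')\,ds$ on $G$.

**Reversibility.** First let $(E,k)$ be near $(1-k_0,k_0)$. Then the circle $|\xi|=r_0$ is close to the symmetric circle $\operatorname{Re}t=T_*/2$. So the solution $RM(T_0-t,E)$ passes through the chart and can be written as $M(t+\tilde\theta(t),\tilde E(t))$.

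The functions $\tilde E$ and $\tilde\theta'$ extend to doubly periodic entire functions, so they are constant. Since $\tilde\theta$ is $\sigma$-periodic, it is constant too. The closed loops $RM(T_0-t,E)$ and $M(t,E)$ have the same $\oint w\,dv$. This integral is locally injective in $E$, because its derivative is $2\pi i/\nu$. Hence $\tilde E=E$, and $RM(t,E)=M(T-t,E)$ for some $T$.

Write $M=\sum_{n\in\mathbb Z}m_n\xi^n$ and $q=e^{-\nu T}$. The identity just proved says that $m_{-n}=q^nRm_n$ for $n\ge0$. In particular $q=-m_{-1}^v/m_1^v$, where the superscript denotes the $v$-component.

The coefficients are holomorphic on all of $\mathcal U$, and $m_1^v$ is close to 2 by (3). So $q$ extends holomorphically to $\mathcal U$, and (6) holds there by analytic continuation. The same formula defines $q_0$ for the flow, and $q=q_0+O(\sigma^2)$. We have $q_0=q_*$ at $E=1-k$, and $q_0=e^{-\nu_0T_0}$ near such points with $k<1$.

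**Zeros of $q$.** If $q=0$, then $M\to m_0$ as $t\to+\infty$. So $m_0$ is a fixed point close to $Q$, hence equal to $Q$, and $E=\mathcal J/\sigma=k-1$. The same holds for $q_0$.

Since $q_0=0$ at $(E,k)=(0,1)$, Rouché's theorem shows that $q_0$ and $q$ each have a zero in $E$ for every $k$ near 1. Both therefore vanish exactly on $E=k-1$. Dividing by $E+1-k$ and shrinking $\mathcal U$, we obtain $\hat q=\hat q_0+O(\sigma^2)$. On $E=1-k$ we have $\hat q_0=\frac12(1+\sqrt k)^{-2}$. This proves (c) and the first statement of (d).

**The estimates (7).** At $(E,k)=(0,1)$ we have $M=Q+m_1\xi+\cdots$. Hence $e^{-\sigma\nu}$ is a multiplier of $Q$, and $\sigma\nu=h$.

Along $E=1-k$, the holomorphic function $\nu-h/\sigma$ is $O(\sigma^2)$ and vanishes at $k=1$. It is therefore $O(\sigma^2(1-k))$. Also $q=q_*(1+O(\sigma^2))$ there, and $(1-k)\log q_*$ is bounded. This gives the first formula.

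Finally,
$$(E+1-k)\,T'=-\frac1\nu+(E+1-k)\Big(\frac{\nu'}{\nu^2}\log\big((E+1-k)\hat q\big)-\frac{\hat q'}{\nu\hat q}\Big).$$
The right side is uniformly continuous in its arguments up to $E=k-1$. When $E-(1-k)=o(1)$, it therefore differs by $o(1)$ from its value for the flow at $E=1-k$. That value is $-\mathcal D(k)$, by (5). ∎

## Appendix B. Proof of Lemma 4

Let $j=0$ in the first case and $j=1$ in the second. Integrate
$$f(z')\,\frac{e^{2\pi ij(z'-z)}}{1-e^{-2\pi i(z'-z)}}$$
counterclockwise around the rectangle $|\operatorname{Re}(z'-z)|\le\frac12$, $y_0\le y'\le y_1$, where $y'=-\operatorname{Im}z'$ and $y_0$ is fixed. The integral equals $f(z)$.

The side $y'=y_0$ contributes $O(e^{-2\pi(j+1)y})$.

On the vertical sides the kernel takes equal values. It is $O(e^{2\pi j(y'-y)})$ for $y'\ge y$ and $O(e^{-2\pi(j+1)(y-y')})$ for $y'\le y$. These sides combine into an integral of $f(z'+1)-f(z')$. That integral is $O(y^me^{-cy})$, because $2\pi j<c<2\pi(j+1)$.

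As $y_1\to\infty$, the remaining side tends to 0 if $j=0$, and to $f_*e^{-2\pi iz}$ if $j=1$. In the latter case the limit $f_*$ exists and is independent of the horizontal position of the segment, by Cauchy's theorem and $c>2\pi$. ∎
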